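\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Population's Radically Different Opinions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian agents assign a common prior probability to an event and then observe arbitrarily correlated private signals. We ask how likely it can be that two of them end up with posteriors at least $1-\delta$ apart. The worst case over all priors is known, and Burdzy and Pitman posed the problem of finding the answer for a given prior. We solve this problem. For two agents we obtain a closed form for every prior and every $\delta$. We also obtain an exact formula for any number of agents, and for disagreement between two groups of a given size. Finally, we extend the sharp prior-free bound from a single event to an arbitrary finite state space.
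\end{abstract}

\section{Introduction}

A common prior limits disagreement. Posteriors that are common knowledge must coincide \citep{aumann1976}, and even posteriors that are kept private cannot be far apart too often. A basic question is how often. Suppose that two agents assign a prior probability $\mu$ to an event, and that their posteriors are $X_1$ and $X_2$. Let
\[
\eps(\delta,\mu)=\sup \Prob\big(|X_1-X_2|\ge 1-\delta\big),
\]
where the supremum is over all information structures.

Extremal problems of this kind go back to \citet{dubins1980}, who proved that $\E|X_1-X_2|\le 2\mu(1-\mu)$. The joint distributions that can arise were studied by \citet{dawid1995} and \citet{abst2021}. \citet{burdzypal2021} proved that
\begin{equation}\label{eq:bp}
\sup_\mu\eps(\delta,\mu)=\frac{2\delta}{1+\delta}\qquad\text{for }\delta<\tfrac12 .
\end{equation}
\citet{co2024} extended this to the largest gap among $n$ agents, where the sharp bound is $\min\{1,n\delta/(1+\delta)\}$. \citet{cp2023} found the sharp bound for two independent posteriors. In all three results the prior is chosen together with the signals.

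Usually the prior is given. \citet{burdzypitman2020} observed that the bound \eqref{eq:bp} is attained when $\mu$ lies between $\frac{2\delta}{1+\delta}$ and $\frac{1-\delta}{1+\delta}$. Their Problem 5.4 asks for $\eps(\delta,\mu)$ at the remaining priors, for $0<\delta\le\frac12$. These include all sufficiently rare events, and for $\delta=\frac13$ they include every prior except $\frac12$. To our knowledge the problem has remained open.

In this work we solve it, for every $\delta\in(0,1)$ and every number of agents (Theorem \ref{thm:main}). For instance, for two agents, $\delta\le\frac13$ and $\mu\le\frac{2\delta}{1+\delta}$, the answer is
\[
\eps(\delta,\mu)=1-\frac{\sqrt{\mu^2+(1-\delta)^2}-\mu}{1-\delta}.
\]

Our approach rests on an idea of \citet{ab2022}. They show that Bayes's rule imposes a single restriction on the empirical distribution of posteriors in a population: it determines the expectation of this distribution in each state. Any spread of these expectations can be implemented by handing out the beliefs in a uniformly random order. Disagreement does not depend on who holds which belief, so our problem becomes a packing problem. Each belief is available in each state in proportions that Bayes's rule dictates, and we must form as many distant pairs as possible. We solve the packing problem by exhibiting optimal packings together with prices that certify their optimality. Certificates of this type are familiar from the no-trade characterization of feasibility \citep{abst2021,morris2020} and from duality in multi-receiver persuasion \citep{abs2022}. The particular prices are the main new ingredient.

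The same approach yields two further results.

\paragraph{Groups} We determine the largest probability that $k$ of the $n$ agents hold beliefs that exceed those of $k$ other agents by at least $1-\delta$. It depends on $n$ and $k$ only through $n/k$, so the formula also describes polarization between fixed fractions of a large population.

\paragraph{Multiple states} With $m$ states, and with distance measured in total variation, the sharp prior-free bound for $n$ agents and $\delta<1/m$ is
\[
\min\Big\{1,\ \frac{n(m-1)\delta}{1+(m-1)\delta}\Big\}.
\]
It is also the exact answer for any given full-support prior once $\delta$ is small enough (Theorem \ref{thm:states}). For $m=2$ this recovers the theorems of \citet{burdzypal2021} and \citet{co2024}. The latter paper also uses symmetrization, combined with dynamic programming. Our proofs rely on neither result.

\medskip
Section \ref{sec:warm} treats a simple case that displays both halves of the argument. Section \ref{sec:main} contains the model, the main theorem and its proof. Section \ref{sec:states} deals with multiple states.

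\section{Warm-up Example}\label{sec:warm}

Consider two agents and a state $\omega\in\{0,1\}$. A belief is identified with the probability that it assigns to $\omega=1$. We start with $\delta=\frac12$.

\begin{proposition}\label{pro:warm}
For every $0<\mu\le\frac12$ we have $\eps(\frac12,\mu)=2\mu$.
\end{proposition}

\begin{proof}
Let $s_\omega$ be the probability that the state is $\omega$ and $|X_1-X_2|\ge\frac12$. Whenever the gap is at least $\frac12$, some agent holds a belief of at least $\frac12$. Bayes's rule converts the frequency of such beliefs in state $0$ into an expectation in state $1$:
\[
s_0\le \E\Big[\one_{\{\omega=0\}}\sum_{i=1}^2\one_{\{X_i\ge 1/2\}}\Big]
=\E\Big[\one_{\{\omega=1\}}\sum_{i=1}^2\one_{\{X_i\ge 1/2\}}\frac{1-X_i}{X_i}\Big].
\]
Each term of the last sum is at most $1$. If the gap is at least $\frac12$ then one of the terms vanishes, because either some belief is below $\frac12$ or some belief equals $1$. Hence $s_0\le 2\mu-s_1$.

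For the converse we first choose an unordered pair of labels. With probability $\mu$ the state is $1$ and the labels are $\{\frac12,1\}$. With probability $\mu$ the state is $0$ and the labels are $\{0,\frac12\}$. Otherwise the state is $0$ and both labels are $0$. We then hand the labels to the agents in a random order. The label $\frac12$ occurs equally often in the two states, and the other labels reveal the state. So each agent's posterior is her label, and the gap is $\frac12$ with probability $2\mu$.
\end{proof}

For larger gaps the optimal labels move with the prior.

\begin{example}
Let $\delta=\frac14$ and $\mu=\frac7{32}$. In state $1$ the labels are always $\{\frac18,\frac78\}$. With probability $\frac1{32}$ the state is $0$ and the labels are again $\{\frac18,\frac78\}$. Otherwise the state is $0$ and both labels are $\frac18$. After a random assignment the labels are the posteriors, and they are $\frac34$ apart with probability $\frac14$. The bound \eqref{eq:bp} equals $\frac25$ here, and Markov's inequality applied to the Dubins--Pitman bound is weaker still. Corollary \ref{cor:two} shows that $\frac14$ is optimal.
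\end{example}

\section{Model and the Main Result}\label{sec:main}

Let $\Omega$ be a finite state space with a common prior $\mu\in\Delta(\Omega)$. An information structure for $n$ agents is a joint distribution of the state and $n$ signals whose marginal on $\Omega$ is $\mu$. We write $X_i\in\Delta(\Omega)$ for the posterior of agent $i$ given her own signal. The distance between beliefs is total variation,
\[
\|x-y\|=1-\sum_{\omega\in\Omega}\min\{x_\omega,y_\omega\}.
\]
Fix $\delta\in(0,1)$ and an integer $k$ with $1\le k\le n/2$. Throughout we write
\[
\gamma=1-\delta,\qquad N=n/k\ge 2 .
\]

\begin{definition}
Two beliefs are \emph{distant} if $\|x-y\|\ge\gamma$. The population is \emph{split} if it contains $k$ disjoint pairs of agents such that the two posteriors in each pair are distant. We denote by $\eps_{n,k}(\delta,\mu)$ the supremum, over all information structures with prior $\mu$, of the probability that the population is split.
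\end{definition}

For $k=1$ the population is split when some two agents hold distant beliefs. Our optimal structures achieve their value by creating two camps of $k$ agents each, with a single belief in each camp. The results therefore remain true if the definition requires two such camps.

In the binary case $\Omega=\{0,1\}$, we identify beliefs and priors with the probability of state $1$. Then $\|x-y\|=|x-y|$ and $\eps_{2,1}=\eps$. Exchanging the states shows that $\eps_{n,k}(\delta,\mu)=\eps_{n,k}(\delta,1-\mu)$. Moreover, $\eps_{n,k}(\delta,\mu)$ is concave in $\mu$, because two information structures can be mixed by a coin that all agents observe.

\subsection{Main Result}

For $t\in[0,\delta]$ define
\begin{equation}\label{eq:abr}
\begin{gathered}
A_t=\gamma(1+t^2),\qquad B_t=\delta(1-t^2)+2t(1-t),\\
R_t=N\big[\delta(1-t^2)\mu+\gamma t^2(1-\mu)\big],
\end{gathered}
\end{equation}
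and, with $z^+=\max\{z,0\}$,
\[
\Lambda_t=\min\Big\{\frac{R_t+\mu\,(A_t-B_t)^+}{A_t},\ \frac{R_t+(1-\mu)(B_t-A_t)^+}{B_t}\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $\Omega=\{0,1\}$ and $0<\mu\le\frac12$.
\begin{enumerate}
\item[(i)] If $\delta<\frac12$, then
\[
\eps_{n,k}(\delta,\mu)=\min\Big\{1,\ \frac{N\delta}{1+\delta},\ \min_{0\le t\le\delta}\Lambda_t\Big\}.
\]
\item[(ii)] If $\delta\ge\frac12$, then
\[
\eps_{n,k}(\delta,\mu)=\min\Big\{1,\ \frac{N\delta\mu}{\gamma},\ 2N\delta\mu+(2\delta-1)(1-\mu)\Big\}.
\]
\end{enumerate}
In both cases the supremum is attained with finitely many signals.
\end{theorem}

The proof keeps separate accounts for the two states. Let $s_\omega$ be the probability that the state is $\omega$ and the population is split. For $\delta<\frac12$ we show that $A_ts_0+B_ts_1\le R_t$ for every $t\in[0,\delta]$. The quantity $\min\{1,\Lambda_t\}$ is the largest value of $s_0+s_1$ that this inequality allows, given that $s_0\le1-\mu$ and $s_1\le\mu$. In the matching construction the distant pairs are $(0,\gamma)$ and one further pair $(x,x+\gamma)$. The parameter $t$ is the ratio $x/(x+\gamma)$.

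\subsection{The two-agent case}

For two agents the minimization over $t$ can be carried out explicitly. For $\delta<\frac12$ put
\[
t_*=\begin{cases}\delta&\text{if }\delta\le\frac13,\\[2pt] \frac13\big(1-\sqrt{6\delta-2}\,\big)&\text{if }\delta>\frac13,\end{cases}
\qquad
\mu_*=\frac{2\gamma t_*}{1-t_*^2},\qquad
\mu^*=\frac{\min\{2\delta,\gamma\}}{1+\delta}.
\]
Then $\mu_*\le\mu^*\le\frac12$, and $\mu_*=\mu^*$ when $\delta\le\frac13$.

\begin{corollary}\label{cor:two}
For $\delta<\frac12$ and $0<\mu\le\frac12$,
\[
\eps(\delta,\mu)=
\begin{cases}
1-\dfrac{\sqrt{\mu^2+\gamma^2}-\mu}{\gamma}&\text{if }\mu\le\mu_*,\\[12pt]
\dfrac{2\big[\delta(1-t_*^2)\mu+\gamma t_*^2(1-\mu)\big]}{\gamma(1+t_*^2)}&\text{if }\mu_*<\mu<\mu^*,\\[12pt]
\dfrac{2\delta}{1+\delta}&\text{if }\mu\ge\mu^*.
\end{cases}
\]
\end{corollary}

The computation appears in Appendix \ref{app:two}. Together with Proposition \ref{pro:warm} and the symmetry $\mu\leftrightarrow1-\mu$, the corollary answers the question of Burdzy and Pitman in full.

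\subsection{Prices and packings}

The next two lemmas adapt the two directions of the feasibility theorem of \citet{ab2022} to our problem. They hold for every finite state space, and we prove them directly.

\begin{lemma}[Prices]\label{lem:price}
For each $\omega\in\Omega$, let $g_\omega:\Delta(\Omega)\to[0,\infty)$ be a bounded Borel function and let $\lambda_\omega,c_\omega\ge0$. Suppose that
\begin{enumerate}
\item[(a)] $\sum_\omega x_\omega g_\omega(x)\le\sum_\omega x_\omega\lambda_\omega$ for every belief $x$;
\item[(b)] $g_\omega(x)+g_\omega(y)\ge c_\omega$ for every state $\omega$ and all distant $x,y$.
\end{enumerate}
Then every information structure with prior $\mu$ satisfies $\sum_\omega c_\omega s_\omega\le N\sum_\omega\lambda_\omega\mu_\omega$.
\end{lemma}

\begin{proof}
Let $G=\sum_{i=1}^n g_{\tilde\omega}(X_i)$, where $\tilde\omega$ is the realized state. We have $G\ge0$. By (b), $G\ge kc_{\tilde\omega}$ when the population is split. Hence $\E[G]\ge k\sum_\omega c_\omega s_\omega$. On the other hand, given $X_i$ the state has distribution $X_i$, and $\E[X_i]=\mu$. So (a) gives $\E[g_{\tilde\omega}(X_i)]\le\sum_\omega\lambda_\omega\mu_\omega$ for every $i$. Sum over $i$ and divide by $k$.
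\end{proof}

We write $[z]$ for the unit mass at $z$, and $e^\omega$ for the belief that is certain of state $\omega$.

\begin{lemma}[Packings]\label{lem:pack}
Let $\sigma$ be a finitely supported nonnegative measure on $\Delta(\Omega)$. For each $\omega$, let $\pi_\omega$ be a finitely supported nonnegative measure on pairs of distant beliefs, with total mass $s_\omega\le\mu_\omega$. Let $d_\omega$ be the sum of the two marginals of $\pi_\omega$. Suppose that, for every $\omega$,
\begin{enumerate}
\item[(a)] $d_\omega(x)\le x_\omega\sigma(x)$ for every belief $x$;
\item[(b)] $C_\omega:=\sum_x x_\omega\sigma(x)\le N\mu_\omega$.
\end{enumerate}
Then there is an information structure with prior $\mu$ and finitely many signals in which the population is split with probability at least $\sum_\omega s_\omega$.
\end{lemma}

\begin{proof}
Adding mass to $\sigma$ at $e^\omega$ preserves (a) and raises only $C_\omega$. We may therefore assume that $C_\omega=N\mu_\omega$ for all $\omega$. The leftover measure $\rho_\omega(x)=x_\omega\sigma(x)-d_\omega(x)$ is nonnegative and has mass $N\mu_\omega-2s_\omega$.

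We draw the state together with a list of $n$ labels. With probability $\pi_\omega(x,y)$ the state is $\omega$, and the list has $k$ copies of $x$, $k$ copies of $y$, and $n-2k$ vacant places. With probability $\mu_\omega-s_\omega$ the state is $\omega$ and all $n$ places are vacant. In state $\omega$, each vacant place is filled with a label drawn from the normalization of $\rho_\omega$.

The expected number of vacant places, counted on the event that the state is $\omega$, is
\[
(n-2k)s_\omega+n(\mu_\omega-s_\omega)=k(N\mu_\omega-2s_\omega).
\]
This is $k$ times the mass of $\rho_\omega$. In particular there is nothing to fill if $\rho_\omega=0$. The expected number of copies of $x$, counted on the same event, is thus $kd_\omega(x)+k\rho_\omega(x)=kx_\omega\sigma(x)$.

Now assign the labels to the agents by a uniformly random permutation, and let each agent observe only her own label. The probability that the state is $\omega$ and a given agent observes $x$ is $x_\omega\sigma(x)/N$. Her posterior after observing $x$ is therefore $x$. The population is split whenever the list was drawn from one of the measures $\pi_\omega$.
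\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We begin with the inequalities and the packings that are needed for $\delta<\frac12$.

\begin{lemma}\label{lem:family}
Let $\delta<\frac12$, $\mu\in(0,1)$ and $t\in[0,\delta]$. Every information structure satisfies
\begin{equation}\label{eq:family}
A_ts_0+B_ts_1\le R_t .
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:price} with
\[
\lambda_1=\delta(1-t^2),\quad\lambda_0=\gamma t^2,\quad
c_1=B_t=\lambda_1+2t(1-t),\quad c_0=A_t=\lambda_0+\gamma .
\]
The intervals $[0,\delta]$ and $[\gamma,1]$ are disjoint, and a distant pair has one member in each. Between the intervals set $g_0=g_1=0$. For $y\in[\gamma,1]$ set
\[
g_1(y)=\Big(\lambda_1-\gamma\,\frac{1-y}{y}\Big)^+,\qquad
g_0(y)=\lambda_0+\min\Big\{\gamma,\ \lambda_1\frac{y}{1-y}\Big\},
\]
where $g_0(1)=\lambda_0+\gamma$. For $x\in[0,\delta]$ set $g_\omega(x)=c_\omega-g_\omega(x+\gamma)$.

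On $[\gamma,1]$ the function $g_\omega$ is nondecreasing with values in $[0,c_\omega]$. Hence $g_\omega\ge0$ everywhere, and condition (b) holds. Condition (a) says that
\[
S(z):=\lambda_1z+\lambda_0(1-z)-zg_1(z)-(1-z)g_0(z)\ge0\qquad\text{for all }z\in[0,1].
\]
This is clear for $z\in(\delta,\gamma)$. For $y\in[\gamma,1]$ we have $S(y)=0$, whichever of $\lambda_1y$ and $\gamma(1-y)$ is larger. It remains to consider $x\in[0,\delta]$. Put $y=x+\gamma$.

If $\lambda_1y\ge\gamma(1-y)$, then $g_0(x)=0$ and $g_1(x)=2t(1-t)+\gamma(1-y)/y$. Substituting $\gamma=y-x$ and $\delta=1-y+x$ gives
\[
S(x)=\delta(1-t^2)x+\gamma t^2(1-x)-2t(1-t)x-\frac{\gamma x(1-y)}{y}=\frac{(x-ty)^2}{y}\ge0 .
\]
If $\lambda_1y<\gamma(1-y)$, then $g_1(x)=c_1$ and $g_0(x)=\gamma-\lambda_1y/(1-y)$. Since $\delta y-\gamma(1-y)=x$, we get
\begin{align*}
S(x)&=(1-x)(1-t^2)\Big(\frac{\delta y}{1-y}-\gamma\Big)-2t(1-t)x\\
&=(1-t)\,x\,\Big((1+t)\frac{1-x}{1-y}-2t\Big)\ge0 .\qedhere
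\end{align*}
\end{proof}

Let $Q=[0,1-\mu]\times[0,\mu]$ be the range of the pair $(s_0,s_1)$.

\begin{lemma}\label{lem:four}
Let $\delta<\frac12$, $\mu\in(0,1)$ and $t\in(0,\delta]$. Suppose that $(s_0,s_1)\in Q$ satisfies
\begin{align}
\gamma s_0+(\delta+t)s_1&\le N\delta\mu,\label{eq:c1}\\
2\gamma s_0+\frac{(1-t)^2}{t}\,s_1&\le N\gamma(1-\mu),\label{eq:c0}\\
(\delta-t)s_1&\le\gamma s_0.\label{eq:c2}
\end{align}
Then some finite information structure splits the population with probability at least $s_0+s_1$.
\end{lemma}

\begin{proof}
Let $x=\gamma t/(1-t)$ and $y=\gamma/(1-t)$, so that $0<x<y\le1$ and $y-x=\gamma$. Put $q=(1-y)/y=(\delta-t)/\gamma$ and $u=s_0-qs_1$. By \eqref{eq:c2}, $u\ge0$. We apply Lemma \ref{lem:pack} with
\begin{gather*}
\pi_1=s_1[(x,y)],\qquad \pi_0=qs_1[(x,y)]+u[(0,\gamma)],\\
\sigma=\frac{s_1}{x}[x]+\frac{s_1}{y}[y]+u[0]+\frac u\delta[\gamma].
\end{gather*}
Condition (a) holds because $q=(1-y)/y\le(1-x)/x$. Furthermore,
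\begin{align*}
C_1&=2s_1+\frac{\gamma u}{\delta}=\frac{\gamma s_0+(\delta+t)s_1}{\delta},\\
C_0&=2s_0+\Big(\frac1x-\frac1y\Big)s_1=2s_0+\frac{(1-t)^2}{\gamma t}\,s_1 .
\end{align*}
So condition (b) is exactly \eqref{eq:c1} and \eqref{eq:c0}.
\end{proof}

\begin{proof}[Proof of part (i)]
Let $\theta$ be the claimed value.

\emph{Upper bound.} Maximize $s_0+s_1$ over $Q$ subject to \eqref{eq:family} for one fixed $t$. It is optimal to raise first the coordinate with the smaller coefficient, and the maximum is $\min\{1,\Lambda_t\}$. Next, add \eqref{eq:family} for $t=\delta$ to the inequality obtained from it by exchanging the two states. Since $A_\delta+B_\delta=\gamma(1+\delta)(1+2\delta)$, the result is
\[
\gamma(1+\delta)(1+2\delta)(s_0+s_1)\le N\gamma\delta(1+2\delta).
\]
Thus $s_0+s_1\le N\delta/(1+\delta)$, and $\eps_{n,k}(\delta,\mu)\le\theta$.

\emph{One point satisfies all the inequalities.} Let $I=\{s\in Q:s_0+s_1=\theta\}$. For $s\in I$ put
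\[
w=\delta(N\mu-s_1)-\gamma s_0 .
\]
Expanding \eqref{eq:abr} gives
\begin{equation}\label{eq:F}
\begin{aligned}
F(s,t)&:=A_ts_0+B_ts_1-R_t\\
&=-w+2ts_1+t^2\big(w-2s_1+2\gamma s_0-N\gamma(1-\mu)\big).
\end{aligned}
\end{equation}
For each $t\in[0,\delta]$ there is a point $s\in I$ with $F(s,t)\le0$. Indeed, we can scale down the maximizer from the previous paragraph until its coordinates sum to $\theta$. The function $F(s,\sqrt v)$ is continuous, affine in $s\in I$, and concave in $v\in[0,\delta^2]$, since $s_1\ge0$. By the minimax theorem for continuous convex--concave functions on compact convex sets, there is a single $s\in I$ with
\begin{equation}\label{eq:all}
F(s,t)\le0\qquad\text{for all }t\in[0,\delta].
\end{equation}

\emph{Construction.} Define two affine functions on $I$:
\[
u_1=N\mu-2s_1-\frac\gamma\delta s_0,\qquad u_0=N(1-\mu)-2s_0-\frac\gamma\delta s_1 .
\]
Their sum is the constant $N-(1+\delta)\theta/\delta\ge0$. For $t=\delta$, conditions \eqref{eq:c1} and \eqref{eq:c0} read $u_1\ge0$ and $u_0\ge0$, and \eqref{eq:c2} is automatic. We distinguish two cases for the point $s$ in \eqref{eq:all}.

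Suppose that $u_1(s)\ge0$. If also $u_0(s)\ge0$, apply Lemma \ref{lem:four} with $t=\delta$. Otherwise consider $s^\circ=(\theta(1-\mu),\theta\mu)\in I$. At this point
\[
u_0-u_1=(1-2\mu)\Big(N-2\theta+\frac\gamma\delta\theta\Big)\ge0,
\]
so $u_0(s^\circ)\ge0$. Some point of the segment from $s$ to $s^\circ$ therefore has $u_0=0$, and hence $u_1\ge0$. Apply Lemma \ref{lem:four} to that point with $t=\delta$.

Suppose instead that $u_1(s)<0$. Then $w=\delta s_1+\delta u_1(s)<\delta s_1$. Taking $t=0$ in \eqref{eq:all} gives $w\ge0$, and so $s_1>0$. If $w$ were $0$, then \eqref{eq:F} would be positive for small $t>0$. Hence $t=w/s_1$ lies in $(0,\delta)$. For this $t$, condition \eqref{eq:c1} holds with equality. Condition \eqref{eq:c2} holds because
\[
\gamma s_0-(\delta-t)s_1=\delta(N\mu-2s_1)\ge0 .
\]
Finally, substituting $w=ts_1$ in \eqref{eq:F} gives
\begin{equation}\label{eq:tight}
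F(s,t)=t^2\Big(2\gamma s_0+\frac{(1-t)^2}{t}s_1-N\gamma(1-\mu)\Big),
\end{equation}
so \eqref{eq:all} implies \eqref{eq:c0}. Lemma \ref{lem:four} applies again.

In both cases the population is split with probability at least $\theta$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Now $\gamma\le\frac12$. For $z<\gamma$ set $g_0(z)=0$ and $g_1(z)=2\delta$. For $z\ge\gamma$ set
\[
g_0(z)=2\gamma,\qquad g_1(z)=2\delta-2\gamma\,\frac{1-z}{z}=2-\frac{2\gamma}{z}.
\]
These functions are nonnegative, and $zg_1(z)+(1-z)g_0(z)=2\delta z$ for all $z$. Let $y\ge x+\gamma$. Then $g_0(y)=2\gamma$. If $x<\gamma$ then $g_1(x)=2\delta\ge1$. Otherwise $y\ge2\gamma$ and $g_1(y)\ge1$. Lemma \ref{lem:price} therefore gives
\[
2\gamma s_0+s_1\le2N\delta\mu .
\]
Since $2\gamma\le1$ and $s_0\le1-\mu$, we deduce that $s_0+s_1\le N\delta\mu/\gamma$ and $s_0+s_1\le2N\delta\mu+(1-2\gamma)(1-\mu)$. As $1-2\gamma=2\delta-1$, this is the upper bound.

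For the converse let $\bar\mu=2\gamma/(2N\delta+2\gamma-1)$. The denominator is at least $3-2\gamma\ge4\gamma$, so $\bar\mu\le\frac12$. For $\mu\le\bar\mu$ put
\[
s_0=\min\{1-\mu,\ N\delta\mu/\gamma\},\qquad s_1=2N\delta\mu-2\gamma s_0 .
\]
Then $(s_0,s_1)\in Q$, and $s_0+s_1$ equals the claimed value. Let $u=s_0-(1-2\gamma)s_1/(2\gamma)$. A direct computation gives
\[
\gamma u/\delta=N\mu-s_1\ge s_1,
\]
and in particular $0\le u\le s_0$. Take
\begin{gather*}
\pi_1=s_1[(\gamma,2\gamma)],\qquad\pi_0=u[(0,\gamma)]+(s_0-u)[(0,2\gamma)],\\
\sigma=s_0[0]+\frac u\delta[\gamma]+\frac{s_1}{2\gamma}[2\gamma].
\end{gather*}
Condition (a) of Lemma \ref{lem:pack} holds at the belief $\gamma$ in state $1$ because $\gamma u/\delta\ge s_1$. In all other cases it holds with equality. Moreover, $C_1=N\mu$ and $C_0=2s_0\le N(1-\mu)$. So the bound is attained.

At $\mu=\bar\mu$ this structure splits the population with probability $1$. Mixing it with its mirror image, whose prior is $1-\bar\mu$, does the same for every $\mu\in[\bar\mu,\frac12]$.
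\end{proof}

\section{Multiple States}\label{sec:states}

We now let $|\Omega|=m\ge2$. If $\delta\ge1/m$, there is no nontrivial prior-free bound. Take the uniform prior, reveal the state to $k$ agents and tell the others nothing. The resulting beliefs are $1-1/m$ apart with certainty. For all smaller $\delta$ we have the following sharp bound.

\begin{theorem}\label{thm:states}
Let $\delta<1/m$ and $L=(m-1)\delta$. For every prior $\mu\in\Delta(\Omega)$,
\[
\eps_{n,k}(\delta,\mu)\le\min\Big\{1,\ \frac{NL}{1+L}\Big\}.
\]
Equality holds for the uniform prior, and for every prior with $\min_\omega\mu_\omega\ge N\delta/(1+L)$.
\end{theorem}

\begin{proof}
Call a state $\omega$ \emph{unlikely} for a belief $x$ if $x_\omega\le\delta$. Let $\ell(x)$ be the total probability that $x$ assigns to its unlikely states. Since $m\delta<1$, every belief has a state that is not unlikely, and so $\ell(x)\le L$. Define
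\[
g_\omega(x)=\frac{L-\ell(x)+\one_{\{x_\omega\le\delta\}}}{1+L}\ge0 .
\]
Then $\sum_\omega x_\omega g_\omega(x)=L/(1+L)$ for every $x$.

Let $x$ and $y$ be distant, that is, $\sum_\omega\min\{x_\omega,y_\omega\}\le\delta$. Every state is then unlikely for at least one of them. Each of the two beliefs has a state that is not unlikely for it, and these two states must differ. So at most $m-2$ states are unlikely for both. A state that is unlikely for exactly one of the beliefs contributes $\min\{x_\omega,y_\omega\}$ to $\ell(x)+\ell(y)$. A state that is unlikely for both contributes at most $\min\{x_\omega,y_\omega\}+\delta$. Hence
\[
\ell(x)+\ell(y)\le\delta+(m-2)\delta=L .
\]
It follows that, for every $\omega$,
\[
g_\omega(x)+g_\omega(y)\ge\frac{2L-\ell(x)-\ell(y)+1}{1+L}\ge1 .
\]
Lemma \ref{lem:price}, with $c_\omega=1$ and $\lambda_\omega=L/(1+L)$, proves the upper bound.

The construction is a multi-state version of the daisy example of \citet{dubins1980}. For $b\in\Omega$, let $x^b$ assign probability $1-L$ to $b$ and $\delta$ to each other state. For $\omega\ne b$ the beliefs $x^b$ and $e^\omega$ are distant. Given weights $a_b\ge0$ with sum $a$, put $s_\omega=\delta(a-a_\omega)$ and
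\[
\pi_\omega=\sum_{b\ne\omega}\delta a_b\,[(x^b,e^\omega)],\qquad
\sigma=\sum_b a_b[x^b]+\sum_\omega s_\omega[e^\omega].
\]
Condition (a) of Lemma \ref{lem:pack} holds, and
\[
\sum_\omega s_\omega=La,\qquad C_\omega=2\delta(a-a_\omega)+(1-L)a_\omega .
\]

For the uniform prior let $\theta=\min\{1,NL/(1+L)\}$ and $a_b=\theta/(mL)$. Then $s_\omega=\theta/m\le1/m$ and $C_\omega=\theta(1+L)/(mL)\le N/m$. So Lemma \ref{lem:pack} gives a split with probability at least $\theta$.

Finally, let $a=N/(1+L)$ and let $\mu$ be a nonuniform prior with $\min_\omega\mu_\omega\ge\delta a$. Then $m\delta a<1$. Since $N\ge2$, this implies $(m+1)\delta<1$. The weights
\[
a_\omega=\frac{N\mu_\omega-2\delta a}{1-(m+1)\delta}
\]
are nonnegative and sum to $a$. They give $C_\omega=N\mu_\omega$ and $s_\omega\le\delta a\le\mu_\omega$. Lemma \ref{lem:pack} gives a split with probability at least $La=NL/(1+L)$.
\end{proof}

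For $m\ge3$ we do not determine $\eps_{n,k}(\delta,\mu)$ at the remaining priors.

\appendix
\section{Proof of Corollary \ref{cor:two}}\label{app:two}

Here $N=2$. For $t\in(0,\delta]$ let
\[
\mu(t)=\frac{2\gamma t}{1-t^2},\qquad s_1=\mu(t),\qquad s_0=\frac{\delta-t}{\gamma}\,\mu(t).
\]
The function $\mu(t)$ increases from $0$ to $2\delta/(1+\delta)$. At the prior $\mu=\mu(t)$, conditions \eqref{eq:c1}, \eqref{eq:c0} and \eqref{eq:c2} all hold with equality, and \eqref{eq:c0} implies $s_0\le1-\mu$. We also have $\sqrt{\mu^2+\gamma^2}=\gamma(1+t^2)/(1-t^2)$. So Lemma \ref{lem:four} gives
\begin{equation}\label{eq:curve}
\eps(\delta,\mu)\ge s_0+s_1=\frac{2t}{1+t}=1-\frac{\sqrt{\mu^2+\gamma^2}-\mu}{\gamma}.
\end{equation}
At this point $w=ts_1$. By \eqref{eq:tight}, which is an algebraic identity whenever $w=ts_1$, the inequality \eqref{eq:family} is tight there.

\emph{The first range.} We have
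\[
A_t-B_t=3t^2-2t+1-2\delta .
\]
For $\delta\le\frac13$ this is nonnegative for all $t$. For $\delta>\frac13$ its smaller root is $t_*\in(0,\frac13)$. In both cases $A_t\ge B_t$ on $(0,t_*]$. For such $t$, Lemma \ref{lem:family} shows that every information structure with prior $\mu(t)$ satisfies
\[
A_t(s_0+s_1)\le R_t+(A_t-B_t)\mu(t).
\]
The point above attains equality, because it has $s_1=\mu(t)$ and makes \eqref{eq:family} tight. So \eqref{eq:curve} is an equality for all $\mu\le\mu(t_*)=\mu_*$.

\emph{The third range.} Taking $t=\delta$ in \eqref{eq:curve} gives the value $2\delta/(1+\delta)$ at the prior $2\delta/(1+\delta)$. By symmetry the same value is attained at the prior $\gamma/(1+\delta)$. By concavity it is attained at every prior in between, and these include $[\mu^*,\frac12]$. Theorem \ref{thm:main} shows that it cannot be exceeded.

\emph{The second range.} If $\delta\le\frac13$ then $\mu_*=\mu^*$ and this range is empty. Let $\delta>\frac13$, so that $\mu^*=\gamma/(1+\delta)$ and $2\delta=3t_*^2-2t_*+1$. Then
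\[
2t_*(1+\delta)-(1-t_*^2)=(3t_*-1)(1+t_*^2)<0,
\]
which shows that $\mu_*<\mu^*$. Since $A_{t_*}=B_{t_*}$, Lemma \ref{lem:family} gives $\eps(\delta,\mu)\le R_{t_*}/A_{t_*}$ for every $\mu$. The right-hand side is the affine function of $\mu$ in the statement. It agrees with $\eps(\delta,\mu)$ at $\mu_*$ by the first range. At $\mu^*$ it equals $2\delta/(1+\delta)$, so it agrees with $\eps(\delta,\mu)$ there as well. Since $\eps(\delta,\cdot)$ is concave, the two functions agree on $[\mu_*,\mu^*]$. \qed

\end{document}
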